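\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newtheoremstyle{TheoremNum}
  {\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }
  {\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{reptheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ros}{\mathfrak{ros}}

\begin{document}

\title[Rosenthal families and random recoloring]
{Rosenthal families, random recoloring and the reaping number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Koszmider and A. Mart\'\i nez-Celis proved that the least size of a
Rosenthal family is the reaping number $\mathfrak r$ and that all nonprincipal
ultrafilters on $\mathbb N$ are Rosenthal families. We give a short
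self-contained proof of these results. Its main step, a paving lemma for
infinite matrices, is obtained by repeatedly assigning a random color to every
point at which the required inequality fails. One telescoping estimate shows
that this process converges. No triangular decomposition, eigenvector or
compactness argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

A set $S\subseteq\N$ {\sl splits} a set $A$ if both $A\cap S$ and
$A\setminus S$ are infinite. A subfamily of $[\N]^\omega$, the collection of
infinite subsets of $\N$, is {\sl reaping} if no set splits all of its members.
The least size of a reaping family is an uncountable cardinal, the
{\sl reaping number} $\rr$ (see \cite{blass}).

By a {\sl Rosenthal matrix} we mean a matrix $M=(m_{k,n})_{k,n\in\N}$ with
non-negative real entries such that
$\|M\|_\infty=\sup_{k}\sum_{n}m_{k,n}$ is finite. A set $A\subseteq\N$
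{\sl $\varepsilon$-fragments} $M$ if
$$\sum_{n\in A\setminus\{k\}}m_{k,n}\leq\varepsilon
\quad\hbox{for all } k\in A.$$
This property passes to subsets of $A$. A family $\F\subseteq[\N]^\omega$ is a
{\sl Rosenthal family} if, for each Rosenthal matrix $M$ and each
$\varepsilon>0$, some member of $\F$ $\varepsilon$-fragments $M$. In this
language Rosenthal's lemma (\cite{rosenthal}) says that $[\N]^\omega$ is a
Rosenthal family. The least size of such a family is denoted by $\ros$.

Rosenthal families were introduced by D. Sobota in \cite{sobota}. He showed that
$\mathsf{cov}(\mathcal M)\leq\ros$ and that selective ultrafilters are
Rosenthal families, and he asked about arbitrary ultrafilters. The value of
$\ros$ was found by P. Koszmider and A. Mart\'\i nez-Celis, and our purpose is
to simplify the proof of their theorem:

\begin{reptheorem}[\ref{main-theorem} (\cite{kmc})]
$\ros=\rr$.
\end{reptheorem}

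The difficulty lies in the inequality $\ros\leq\rr$. As in \cite{kmc}, we derive
it from a {\sl paving lemma}, whose version for finite matrices is due to
J. Bourgain and, with the constant $2$, to K. Ball (see \cite{bt}):

\begin{reptheorem}[\ref{paving}]
Let $M$ be a Rosenthal matrix, let $\varepsilon>0$ and let
$l>2\|M\|_\infty/\varepsilon$ be an integer. Then $\N$ can be partitioned into
$l$ possibly empty sets, each of which $\varepsilon$-fragments $M$.
\end{reptheorem}

The answer to Sobota's question follows from it at once:

\begin{reptheorem}[\ref{ultrafilter} (\cite{kmc})]
All nonprincipal ultrafilters on $\N$, and all their $\pi$-bases, are Rosenthal
families.
\end{reptheorem}

Here a $\pi$-base of an ultrafilter $u$ is a subfamily of $[\N]^\omega$ which
has a member inside each element of $u$.

Our contribution is the proof of Theorem \ref{paving}. The earlier proofs first
prepare the matrix, either by cutting it into two triangular parts or by
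reweighting it with an eigenvector. They then solve a sequence of finite
problems and reach $\N$ by compactness. We work with the given infinite matrix
and simply recolor at random, again and again, all the points where the
inequality fails. If $\|M\|_\infty=1$, a recolored point gets rid of weight more
than $\varepsilon$, while it collects on average at most $2/l$ times the largest
expected number of recolorings of a point. So for $\varepsilon>2/l$ that number
is bounded. The estimate uses only the linearity of expectation. The scheme of
recoloring and passing to an almost sure limit is adapted from the work
\cite{bhsw} of A. Bernshteyn, E. Hou, F. Shinko and F. Weilacher on proper
colorings of digraphs.

Section 2 contains the proofs of Theorems \ref{paving} and \ref{ultrafilter} and
a comparison with earlier work. Section 3 contains the two short set-theoretic
steps which lead to Theorem \ref{main-theorem}. These are not new, but we prove
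them in full.

\section{Paving Rosenthal matrices by random recoloring}

Given a Rosenthal matrix $M$ and a coloring $c:\N\rightarrow\{1,\dots,l\}$,
define the {\sl load} of $k\in\N$ under $c$ as
$$\sum\{m_{k,n}: n\neq k,\ c(n)=c(k)\}.$$
All the color classes $\varepsilon$-fragment $M$ exactly when no load exceeds
$\varepsilon$.

\begin{theorem}\label{paving}
Let $M$ be a Rosenthal matrix, let $\varepsilon>0$ and let
$l>2\|M\|_\infty/\varepsilon$ be an integer. Then $\N$ can be partitioned into
$l$ possibly empty sets, each of which $\varepsilon$-fragments $M$.
\end{theorem}

\begin{proof}
Put $\rho=\|M\|_\infty$. We define random colorings
$c_t:\N\rightarrow\{1,\dots,l\}$, starting with a constant $c_0$. Let $L_t(k)$
be the load of $k$ under $c_t$ and let $B_t=\{k: L_t(k)>\varepsilon\}$. To
obtain $c_{t+1}$, each point of $B_t$ draws a color uniformly from
$\{1,\dots,l\}$, independently of all other draws, and the remaining points
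keep their colors. Let $p_t(k)$ be the probability that $k\in B_t$.

Say that distinct points $k,n$ {\sl collide} at step $t$ if at least one of them
is in $B_t$ and $c_{t+1}(k)=c_{t+1}(n)$. A newly drawn color matches the color
of another given point with probability $1/l$, so this collision has
probability at most $(p_t(k)+p_t(n))/l$. Moreover,
\begin{equation}\label{step}
L_{t+1}(k)\leq L_t(k)-\varepsilon 1_{B_t}(k)
+\sum\{m_{k,n}: k,n \hbox{ collide at step } t\}.
\end{equation}
Indeed, if $k\in B_t$, then $L_t(k)>\varepsilon$ and the last sum equals
$L_{t+1}(k)$. If $k\notin B_t$, then each term of $L_{t+1}(k)$ either was
present in $L_t(k)$ or comes from a collision.

Fix $T\in\N$ and let $R=\sup_k\sum_{t<T}p_t(k)\leq T$. The expected number of
collisions of any given pair at steps $t<T$ is at most $2R/l$. Sum \eqref{step}
over $t<T$ and take expectations. As $L_0(k)\leq\rho$ and $L_T(k)\geq0$, we get
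$$\varepsilon\sum_{t<T}p_t(k)\leq\rho+\frac{2R}{l}\,\rho
\quad\hbox{for all } k\in\N.$$
Taking the supremum over $k$ gives $R\leq\rho/(\varepsilon-2\rho/l)$, a bound
which does not depend on $T$. So for each $k$ the number of steps $t$ with
$k\in B_t$ has finite expectation. Hence, almost surely, every $k\in\N$ lies in
only finitely many $B_t$.

Fix such an outcome. Each $k$ then has a final color $c(k)$. If $F$ is a finite
set of points $n\neq k$ with $c(n)=c(k)$, then for all large $t$ we have
$\sum_{n\in F}m_{k,n}\leq L_t(k)\leq\varepsilon$. Thus no load under $c$ exceeds
$\varepsilon$.
\end{proof}

We know of two earlier routes to such a partition. In Section 3 of \cite{kmc}
the lower triangular part of $M$ is paved by a greedy recursion. The upper
triangular part is paved by a second recursion on finite sets, followed by a
compactness argument. The common refinement of the two partitions has $l^2$
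pieces in place of $l$. The same two greedy passes appear for finite digraphs in
\cite{kosvw}. Ball's argument (\cite{bt}, see also \cite{alon, gkp}) modifies a
finite matrix so that it becomes stochastic and positive off the diagonal,
weights its rows by a Perron--Frobenius eigenvector, and minimizes the weighted
sum of the loads. It also covers the case $l=2\|M\|_\infty/\varepsilon$, and it
again has to be followed by a compactness argument for infinite matrices.

Redrawing the random variables of a violated constraint is the idea of the
Moser--Tardos algorithm (\cite{mt}), and random recoloring was applied to
majority colorings of random digraphs in \cite{ackk}. The argument closest to
ours is that of \cite{bhsw}. It produces proper $(2d+1)$-colorings of digraphs of
out-degree at most $d$ by comparing the probabilities of a conflict at
consecutive steps. In our setting a row may have infinitely many nonzero entries
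and a load may build up gradually over many steps. Inequality \eqref{step} deals
with this by following the load itself.

\begin{theorem}[\cite{kmc}]\label{ultrafilter}
All nonprincipal ultrafilters on $\N$, and all their $\pi$-bases, are Rosenthal
families.
\end{theorem}

\begin{proof}
Given $M$ and $\varepsilon>0$, the ultrafilter contains a piece of the partition
from Theorem \ref{paving}. This piece is infinite and includes a member of any
given $\pi$-base. Both sets $\varepsilon$-fragment $M$.
\end{proof}

\section{Rosenthal families and the reaping number}

The lower bound is the splitting argument of Section 4 of \cite{kmc}, written
directly in terms of a matrix.

\begin{proposition}\label{lower}
$\rr\leq\ros$.
\end{proposition}

\begin{proof}
Let $\F\subseteq[\N]^\omega$ have size less than $\rr$. Call $X\subseteq\N$
{\sl large} if $A\cap X$ is infinite for all $A\in\F$. If $X$ is large, then
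some $S$ splits all the sets $A\cap X$ for $A\in\F$, so $X$ is the union of the
disjoint large sets $X\cap S$ and $X\setminus S$. Starting with $\N$, and each
time putting one part aside and dividing the other, we obtain pairwise disjoint
large sets $X_n$ for $n\in\N$.

Let $m_{k,n}=1$ if $k\in X_n$ and $m_{k,n}=0$ otherwise. Each row of this matrix
has sum at most $1$. Given $A\in\F$, take any $n\in A$ and then $k\in A\cap X_n$
different from $n$. Since $m_{k,n}=1$, the set $A$ does not $1/2$-fragment the
matrix. So $\F$ is not a Rosenthal family.
\end{proof}

For the upper bound we use the standard device of copying a reaping family into
each of its members.

\begin{proposition}\label{upper}
$\ros\leq\rr$.
\end{proposition}

\begin{proof}
Take a reaping family of size $\rr$ and close it under removing finite sets.
The resulting family $\RR$ has size $\rr$, and every $2$-coloring of $\N$ is
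constant on one of its members. For $A\in[\N]^\omega$ let $\RR_A$ be the copy of
$\RR$ under the increasing bijection from $\N$ onto $A$. Put
$$\F_1=\{\N\},\qquad \F_{l+1}=\bigcup_{A\in\F_l}\RR_A.$$
By induction, every $l$-coloring of $\N$ is constant on a member of $\F_l$.
Indeed, given an $(l+1)$-coloring $c$, merge two of its colors to find
$A\in\F_l$ on which $c$ takes at most two values. Then $c$ is constant on a
member of $\RR_A$.

So $\F=\bigcup_{l\geq1}\F_l$ has size at most $\rr$, and every finite partition
of $\N$ has a piece which includes a member of $\F$. By Theorem \ref{paving},
$\F$ is a Rosenthal family.
\end{proof}

\begin{theorem}[\cite{kmc}]\label{main-theorem}
$\ros=\rr$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{lower} and \ref{upper}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N. Alon, \emph{Splitting digraphs}, Combin. Probab. Comput. \textbf{15} (2006),
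933--937.

\bibitem{ackk}
M. Anastos, O. Cooley, M. Kang, and M. Kwan, \emph{Partitioning problems via
random processes}, J. Lond. Math. Soc. (2) \textbf{110} (2024), e70010.

\bibitem{bhsw}
A. Bernshteyn, E. Hou, F. Shinko, and F. Weilacher, \emph{Randomized Borel
$(2d+1)$-coloring of digraphs}, preprint, 2026, arXiv:2609.21286.

\bibitem{blass}
A. Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of set theory, Springer, Dordrecht, 2010, pp.~395--489.

\bibitem{bt}
J. Bourgain and L. Tzafriri, \emph{Restricted invertibility of matrices and
applications}, Analysis at Urbana, Vol.~II, London Math. Soc. Lecture Note Ser.,
vol.~138, Cambridge Univ. Press, Cambridge, 1989, pp.~61--107.

\bibitem{gkp}
A. Gir\~ao, T. Kittipassorn, and K. Popielarz, \emph{Generalized majority
colourings of digraphs}, Combin. Probab. Comput. \textbf{26} (2017), 850--855.

\bibitem{kmc}
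P. Koszmider and A. Mart\'\i nez-Celis, \emph{Rosenthal families, pavings, and
generic cardinal invariants}, Proc. Amer. Math. Soc. \textbf{149} (2021),
1289--1303, arXiv:1911.01336.

\bibitem{kosvw}
S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen, and D. R. Wood,
\emph{Majority colourings of digraphs}, Electron. J. Combin. \textbf{24} (2017),
no.~2, P2.25.

\bibitem{mt}
R. A. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz
local lemma}, J. ACM \textbf{57} (2010), no.~2, Art.~11.

\bibitem{rosenthal}
H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some
applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{sobota}
D. Sobota, \emph{Families of sets related to Rosenthal's lemma}, Arch. Math.
Logic \textbf{58} (2019), 53--69.

\end{thebibliography}

\end{document}
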